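\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\def\hat{\widehat}
\def\var{{\rm var}}
\def\sgn{{\rm sgn}}
\def\cL{\mathcal L}
\def\bT{\mathbb T}

\title{Robust Score Tests in Survival Analysis under Covariate-Adaptive Randomization with Staggered Entry and Time Trends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye and Shao proved that the score of a possibly misspecified Cox model is asymptotically normal under covariate-adaptive randomization, and deduced that the usual log-rank and robust score tests are conservative. Their theorem and its extensions take the patients to be identically distributed in the order of randomization. This excludes trials with staggered entry and a common closing date. We prove a limit theorem for independent patients with arbitrary distributions, without truncation of follow-up and jointly over interim analyses. It requires a condition on the design whose exponent is optimal, and a condition on censoring that is necessary for the log-rank test. The limit is normal for stratified blocks, biased coins and urns with any strata, and for minimization with finitely many levels in a drifting population. With staggered entry the earlier variance formula is in general incorrect. Nevertheless, when entry times are sampled with the patients, we prove that the usual tests never exceed their asymptotic level under these stratified designs, whatever the time trend. Without this sampling assumption we find their exact worst-case size. We also give a calibrated test that is asymptotically exact in all these settings.
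\end{abstract}

\section{Introduction}

Patients in a survival trial enter one at a time, are randomized on arrival, and are followed until a common calendar date. Most trials balance prognostic factors by stratified permuted blocks, a biased coin (Efron, 1971), an urn (Wei, 1978) or minimization (Pocock and Simon, 1975). These designs work in the order of arrival. They therefore also act on the entry time, which determines the length of follow-up and may be prognostic.

The basic result on testing under such designs is Theorem 1 of Ye and Shao (2020), whose arXiv numbering we follow. It gives the null distribution of the score of a working Cox model. It assumes independent and identically distributed (i.i.d.) patients, finitely many strata, the same censoring distribution in both arms, and truncated follow-up. The design enters only through the final imbalances of the strata, which must be negligible, or asymptotically normal and independent. Johnson et al.\ (2024) allowed correlated imbalances. Hu and Zhang (2020) proved normality of the imbalances under minimization, and Zhao et al.\ (2024) estimated their covariance and so obtained a valid score test. Ye et al.\ (2024) constructed a covariate-adjusted log-rank test that applies to all common designs, under the weaker censoring condition of Kong and Slud (1997). Zhai and Hu (2026) treat restricted mean survival times.

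These results on testing take the patients to be i.i.d.\ \emph{in the order in which they are randomized}. With a common closing date this is false, because earlier patients are followed longer. The classical theory of staggered entry (Tsiatis, 1982) assumes independent assignments. It is not even clear that the usual tests stay conservative, since blocking raises the variance when the intrablock correlation is negative (Matts and Lachin, 1988).

This article makes three contributions. First, it proves the limit theorem for independent patients with arbitrary distributions, and shows that the conditions on design and censoring cannot be substantially relaxed. Second, it determines the size of the usual tests under stratified designs. With sampled entry times they keep their level for every time trend and every number of strata. For arbitrary patients their worst-case size is given by an explicit formula. Third, it gives a calibration that restores the nominal level.

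Section 2 describes the designs and tests. Section 3 states the results, Section 4 gives an example in closed form, and Section 5 concludes. Proofs are in the Appendix.

\section{Design and Hypothesis Testing}

\subsection{Design}

Patient $i$, $1\le i\le n$, has a randomization covariate $Z_i$ and an entry time $R_i$. Put $L_i=(Z_i,R_i)$ and $\cL=\sigma(L_1,\dots,L_n)$. Patients are randomized in order of entry, with ties broken by index. Let $I_i\in\{0,1\}$ be the treatment, and put
\[
\xi_i=2I_i-1,\qquad \Gamma=E(\xi\xi'\mid\cL).
\]
The operator norm $\|\Gamma\|$ is Efron's (1971) measure of accidental bias. Let $n_z$ be the size of stratum $z$ and $D_n(z)=\sum_{i:Z_i=z}\xi_i$. Our general condition on the design, for an exponent $\gamma>0$, is the following.
\begin{description}
\item[(D$_\gamma$)] Either $\|\Gamma\|=O_p(n^\gamma)$, or the patients are i.i.d., $R_i\equiv0$ and $\sum_z D_n(z)^2/n_z=O_p(n^\gamma)$.
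\end{description}
Conditions (D1) and (D2) of Ye and Shao imply the second alternative for every $\gamma>0$. Two families of designs receive special attention.
\begin{description}
\item[(S)] \emph{Stratified designs.} One of the following rules is run independently in each stratum: simple randomization; permuted blocks of size $2b$; the biased coin with $1/2<p<1$; the urn with $\varrho\ge0$. If $D_k$ is the imbalance after $k\ge1$ patients of the stratum, the next sign has conditional mean $-(2p-1)\sgn D_k$ under the coin and $-D_k/(k+\varrho)$ under the urn. The first sign is fair. In the notation of Ye and Shao, $\varrho=2s/\omega$. The number and sizes of the strata are unrestricted.
\item[(M)] \emph{Minimization.} The vector of factors $Z_i$ takes values in a fixed finite set, and $P(Z_i=z\mid R_i)\ge\epsilon>0$ for all $z$ in this set and all $i,n$. The treatment giving the smaller weighted sum of squared marginal imbalances is chosen with probability $p\in(1/2,1)$. The weights are fixed and positive, and ties are decided by a fair coin.
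\end{description}

\subsection{Hypothesis Testing}

Let $X^*_{ij}\in(0,\infty]$ and $C_{ij}$ be the failure and censoring times under treatment $j$, measured from entry. Let $V_i$ contain all covariates, measured or not, including $L_i$ and the path of the working covariate $W_i(t)$. The null hypothesis $H_0$ is that $X^*_{i0}$ and $X^*_{i1}$ have the same law given $V_i$. We assume the following.
\begin{description}
\item[(C1)] The vectors $(V_i,X^*_{i0},C_{i0},X^*_{i1},C_{i1})$ are independent, with laws that may depend on $i$ and $n$. Given $\cL$, they are independent of $\xi$.
\item[(C2)] $X^*_{ij}$ and $C_{ij}$ are independent given $V_i$.
\item[(C3$^*$)] There is a nonrandom measurable function $\mu=\mu_n$ with values in $[0,1]$ such that
$\{1-\mu(t)\}P(C_{i1}\ge t\mid V_i)=\mu(t)P(C_{i0}\ge t\mid V_i)$ for all $i$ and $t>0$.
\end{description}
Condition (C3$^*$) is that of Kong and Slud (1997); see also DiRienzo and Lagakos (2001). Condition (C3) of Ye and Shao is the case $\mu\equiv1/2$.

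An analysis at calendar time $u\le\infty$ replaces $C_{ij}$ by $\min(C_{ij},u-R_i)$, which preserves these conditions. With the replaced times, put
\[
X_{ij}=\min(X^*_{ij},C_{ij}),\quad Y_{ij}(t)=1(X_{ij}\ge t),\quad N_{ij}(t)=1\{X^*_{ij}\le\min(t,C_{ij})\},\quad r_{ij}(t)=Y_{ij}(t)e^{\beta'W_i(t)}.
\]
Dropping $j$ means $j=I_i$. Integrals are over $(0,\infty)$. Let $\bar N=\sum_iN_i$, $S=\sum_ir_i$ and $\hat\mu=\sum_iI_ir_i/S$. Under the working hazard $\lambda_0(t)\exp\{\theta I_i+\beta'W_i(t)\}$, the score for $\theta$ at $\theta=0$ and its residuals are
\[
U(\beta)=\sum_i\int(I_i-\hat\mu)\,dN_i,\qquad
\hat O_i(\beta)=\int|I_i-\hat\mu|\,(dN_i-r_i\,d\bar N/S).
\]
We write $U$ and $\hat O_i$ for their values at the null maximum partial likelihood estimator $\hat\beta$. The robust score statistic of Lin and Wei (1989) is $T_S=U/(\sum_i\hat O_i^2)^{1/2}$. Without $W$, $U$ is the numerator of the log-rank statistic $T_L=U/\{\int\hat\mu(1-\hat\mu)\,d\bar N\}^{1/2}$.

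For functions $h_{ij}$ of the $i$th vector in (C1), write $\nu h=\frac12\sum_{i,j}Eh_{ij}$. This is the expectation of $\sum_ih_i$ under fair coin tossing. The last condition is void for the log-rank test.
\begin{description}
\item[(C4)] $W_i$ has fixed dimension and left-continuous paths, which are uniformly bounded and of uniformly bounded variation. A bounded nonrandom sequence $\beta_n$ solves the population score equation $\nu\int(W-\bar w)\,dN=0$, where $\bar w=\nu(Wr)/\nu r$. With probability tending to one, the smallest eigenvalue of the observed information for $\beta$ at $(0,\beta_n)$ is at least a fixed positive multiple of $n$.
\end{description}
Bounded variation is automatic for baseline covariates. For time-varying covariates it is the one requirement that Ye and Shao do not state. Their setting is otherwise the special case of i.i.d.\ patients, finitely many strata, $R_i\equiv0$, $u=\tau$ and $\mu\equiv1/2$.

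\section{Theorems and Methods}

We consider a fixed number $q$ of analyses at nonrandom times, and assume $H_0$, (C1), (C2), (C3$^*$) and (C4) at each. Thus $U$ and the residuals are $q$-vectors. Random analysis times are treated in Section 3.3.

\subsection{Asymptotics of the score}

From now on $r$ is evaluated at $\beta_n$ unless stated otherwise. Define
\[
s=\nu r,\qquad F=\nu N,\qquad d\Lambda=dF/s,\qquad O_{ij}=\int|j-\mu|\,(dN_{ij}-r_{ij}\,d\Lambda).
\]
By $H_0$, (C2) and (C3$^*$), $E(O_{ij}\mid V_i)$ does not depend on $j$. Put $m_i=E(O_{ij}\mid L_i)$, let $m$ be the matrix with rows $m_i'$, and let
\[
\Upsilon_n=\frac1{2n}\sum_{i,j}E\{\var(O_{ij}\mid L_i)\},\qquad
\Sigma_n=\Upsilon_n+\frac{m'\Gamma m}{n},\qquad
\Sigma^0_n=\Upsilon_n+\frac{E(m'm)}n .
\]
The symbol $\approx$ means that the bounded Lipschitz distance between two laws tends to zero in probability.

\begin{theo}\label{t1}
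Assume (D$_\gamma$) with $\gamma<1/2$, or with $\gamma<1$ if $\mu\equiv1/2$. Then $U=\sum_i\xi_iO_i+o_p(n^{1/2})$, and conditionally on $(\cL,\xi)$,
\[
n^{-1/2}(U-m'\xi)\approx N(0,\Upsilon_n).
\]
\end{theo}

In the setting of Ye and Shao, $m'\xi=\sum_zD_n(z)E(O_{ij}\mid Z_i=z)$, and their Theorem 1 follows at once. In general $m'\xi$ depends on the whole sequence of assignments. It is still asymptotically normal for the common designs.

\begin{theo}\label{t2}
Under (S) or (M), (D$_\gamma$) holds for every $\gamma>0$, $\Sigma_n=O_p(1)$, and conditionally on $\cL$,
\[
n^{-1/2}U\approx N(0,\Sigma_n).
\]
\end{theo}

Under simple randomization $\Sigma_n=\Sigma_n^0+o_p(1)$. Blocks and coins remove the effect of entry time as well as that of the stratum.

\begin{coro}\label{c1}
Suppose that the patients, with their entry times, are i.i.d.\ from a fixed law with finitely many strata, and that $\mu$, $\beta_n$ and the analysis times do not depend on $n$. Under stratified blocks or the stratified biased coin,
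\[
n^{-1/2}U\xrightarrow{D}N\Big(0,\ \tfrac12\textstyle\sum_jE\{\var(O_{1j}\mid Z_1,R_1)\}\Big).
\]
\end{coro}

The formula of Ye and Shao conditions on $Z_1$ alone. With staggered entry it is too large by $E\{\var(m_1\mid Z_1)\}$.

Neither the exponents in Theorem \ref{t1} nor the censoring condition can be improved.

\begin{prop}\label{p1}
(a) The conclusion of Theorem \ref{t1} can fail for $\gamma=1/2$, and for $\gamma=1$ when $\mu\equiv1/2$. This happens already for the log-rank score with i.i.d.\ patients and at most two strata.

(b) Fix a law of $(V,C_0,C_1)$ that violates (C3$^*$). There is a failure law satisfying $H_0$ and (C2) for which, with i.i.d.\ patients and simple randomization, $T_L\to\infty$ in probability.
\end{prop}

\subsection{Size of the usual tests}

For a design in (S), let $\kappa$ be one minus the correlation of the first two assignments in a stratum. Thus $\kappa=1$ for simple randomization, and
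\[
\kappa=\frac{2b}{2b-1}\ \text{(blocks)},\qquad \kappa=2p\ \text{(coin)},\qquad \kappa=\frac{2+\varrho}{1+\varrho}\ \text{(urn)}.
\]

\begin{theo}\label{t3}
Consider a design in (S), and suppose that the diagonal of $\Sigma_n^0$ is bounded away from zero.

(a) Suppose that the patients, with their entry times, are i.i.d.\ from a law that may depend on $n$. Then the largest eigenvalue of $\Sigma_n-\Sigma_n^0$ is at most $o_p(1)$. Hence
\[
\limsup_nP(|T_S|>z_{\alpha/2})\le\alpha.
\]
More generally, the probability that $|T_S|$ crosses fixed positive boundaries at one of the $q$ analyses is at most its value under the approximation $N(0,\Sigma_n^0)$ for simple randomization, plus $o(1)$.

(b) For arbitrary independent patients,
\[
\limsup_nP(|T_S|>z_{\alpha/2})\le2\Phi(-z_{\alpha/2}/\sqrt\kappa),
\]
and this bound is attained.

The same statements hold for $T_L$ when the failure times have no finite atoms.
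\end{theo}

Part (a) allows any dependence of the stratum, the hazard and the censoring on the entry time, including trends that oscillate on the scale of a single block. It does not follow from a bound on $\|\Gamma\|$, since $\|\Gamma\|=\kappa>1$ for the three restricted rules once a stratum has two patients. The proof writes the off-diagonal part of $-\Gamma$ as a positive combination of intervals of consecutive patients. Given the entry times outside such an interval, the patients inside it form an i.i.d.\ sample, so their expected cross products are nonnegative.

In part (b), the value of $\|\Gamma\|$ is classical for blocks. For the coin it was conjectured by Markaryan and Rosenberger (2010) and proved by Li and Deng (2026), whose representation of the coin by random blocks we use. Part (b) shows that a survival model attains this bound.

\subsection{Constructing robust score tests}

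Let $\hat O$ be the matrix with rows $\hat O_i'$, and let $\xi^*$ be obtained by running the design again on the same $L_1,\dots,L_n$. At a single analysis define
\[
T_\Gamma=U\big/(\hat O'\Gamma\hat O)^{1/2}.
\]
The denominator is the usual randomization standard deviation of a linear rank statistic, with the residuals as scores. It can be computed by simulating $\hat O'\xi^*$, without refitting the model. For permuted blocks,
\[
\hat O'\Gamma\hat O=\sum_i\hat O_i^2-\frac1{2b-1}\sum_{\text{blocks }B}\ \sum_{i\ne k\in B}\hat O_i\hat O_k .
\]
Under simple randomization $T_\Gamma=T_S$.

\begin{theo}\label{t4}
Suppose that the diagonal of $\Upsilon_n$ is bounded away from zero.

(a) Under (S) or (M), $n^{-1}\hat O'\Gamma\hat O-\Sigma_n\to0$ in probability. In particular $T_\Gamma\xrightarrow{D}N(0,1)$ at each analysis.

(b) Let $q=1$, and take any design with $\|\Gamma\|=O_p(n^\gamma)$ for some $\gamma<1/2$. The test that rejects when $|U|$ exceeds the $1-\alpha$ quantile of $|\hat O'\xi^*|$ given the data has limiting size $\alpha$.
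\end{theo}

Part (a) supplies the covariance needed for interim boundaries. Part (b) needs no normality of $m'\xi$. Finally, analyses may be driven by the number of events.

\begin{prop}\label{p2}
Under (S) or (M), suppose that the failure hazards given $V_i$ exist and are uniformly bounded. Then Theorems \ref{t2}, \ref{t3} and \ref{t4}(a) remain true when each finite analysis time $u$ is replaced by a random time $\hat u=u+O_p(n^{-1/2})$, with $\Sigma_n$ and $\Sigma^0_n$ computed at the nonrandom times. This covers the time of the $d$th observed failure, if the expected number of failures equals $d$ at $u$ and has slope at least $cn$, $c>0$, on a fixed neighbourhood of $u$.
\end{prop}

\section{An Example}

Take two equally likely strata. Nobody fails in the first, and the hazard is one in the second. The only censoring is administrative, and the follow-up $C=u-R$ is standard exponential and independent of the stratum. We use the log-rank score with stratified blocks or coin.

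Here $\Lambda(t)=-\log\{(1+e^{-t})/2\}$, and $2m_i$ equals $-\Lambda(C_i)$ in the first stratum and $\Lambda(C_i)$ in the second. The variable $e^{-\Lambda(C)}$ is uniform on $(1/2,1)$, so
\[
E\Lambda(C)=1-\log2,\qquad E\Lambda(C)^2=2-2\log2-\log^22 .
\]
By Corollary \ref{c1}, four times the true asymptotic variance is $1/4-E\Lambda(C)^2=0.117$. The table gives the resulting limits.
\begin{center}
\begin{tabular}{lcc}\hline
Test & $4\times$ variance used & Size at nominal 5\%\\\hline
Log-rank & $1/4$ & 0.4\%\\
Calibrated log-rank of Ye and Shao & $1/4-\{E\Lambda(C)\}^2=0.156$ & 2.4\%\\
$T_\Gamma$ & $0.117$ & 5.0\%\\\hline
\end{tabular}
\end{center}
Independent increments also fail. If $C'>C$ is the follow-up at a later analysis, the limiting covariance of the first normalized score with its increment is $-\frac14E[\Lambda(C)\{\Lambda(C')-\Lambda(C)\}]<0$.

For the parameters simulated by Ye and Shao, namely $2b=4$, $p=2/3$ and $\varrho=2$, all three designs have $\kappa=4/3$. The worst-case size in Theorem \ref{t3}(b) is then 9.0\%.

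\section{Conclusions}

\begin{itemize}
\item[(1)] The limit theorem for the score needs neither identically distributed patients, nor finitely many strata, nor truncated follow-up. The exponents in its design condition are optimal, and its censoring condition is necessary for the log-rank test.
\item[(2)] Under the stratified designs with sampled entry times, the usual two-sided tests keep their level for every time trend. For arbitrary patients their worst-case size is $2\Phi(-z_{\alpha/2}/\sqrt\kappa)$.
\item[(3)] With staggered entry, a calibration based on the final imbalances alone is in general not exact. The statistic $T_\Gamma$ is asymptotically exact.
\item[(4)] For minimization we have proved normality only under (M). Growing numbers of levels and other imbalance measures are covered only when (D$_\gamma$) can be verified. Theorem \ref{t3} should not be expected for minimization, which can inflate variances even with i.i.d.\ patients; see the discussion in Tao and Zhang (2026).
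\end{itemize}

\appendix
\section{Appendix: Proofs}

Constants $c,C>0$ do not depend on $n$. Statements about several analyses follow by taking linear combinations.

\subsection{Moment bounds}

Increase $\gamma$ slightly, so that the quantity in (D$_\gamma$) is at most $K=n^\gamma$ on an event of probability tending to one. Expectations of the statistics in this subsection and the next are restricted to that event. Put $\bT h=\sum_ih_i-\nu h$ and $\bar h_{ij}=E(h_{ij}\mid L_i)$. Then
\[
\bT h=\sum_i(h_{iI_i}-\bar h_{iI_i})+\frac12\sum_{i,j}(\bar h_{ij}-Eh_{ij})+\frac12\sum_i\xi_i(\bar h_{i1}-\bar h_{i0}).
\]
The first sum has independent centred terms given $(\cL,\xi)$, and the second is a sum over independent patients. The third is controlled by (D$_\gamma$). Under the second alternative we use the Cauchy--Schwarz inequality over strata, since every $h$ below is then the same function for all $i$. Hence
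\begin{equation}\label{B}
E(\bT h)^2\le CK\,\nu h^2 .
\end{equation}
Call $h$ \emph{blinded} if it depends only on the observed follow-up, the failure indicator and $W$, and not on the arm. If $\mu\equiv1/2$, the third sum vanishes for blinded $h$. So for blinded $h$ we may replace $K$ by $K_0$, where $K_0=1$ if $\mu\equiv1/2$ and $K_0=K$ otherwise. Also $\sum_ih_i\le\sum_{i,j}h_{ij}$ for $h\ge0$, and the right side has mean $2\nu h$.

Let $y=\nu Y$, so that $cy\le s\le Cy$. For integers $l$, let $J_l$ be the interval $\{t:2^l\le y(t)<2^{l+1}\}$, and let $A_l$ be the event of being at risk at some time in $J_l$. Then $F(J_l)\le\nu1_{A_l}\le2^{l+1}$. Summing over $l$ gives $\Lambda(t)\le C[1+\log\{n/y(t)\}]$. Since $\nu1\{X>0,\,y(X)<x\}\le x$, it follows that
\begin{equation}\label{mom}
\nu|O|^k\le C_kn\qquad\text{for every }k\ge1 .
\end{equation}
Chebyshev's inequality for $\sum_{i,j}1_{A_l}$, summed over $l$, gives
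\[
Q:=\max_{l\ge0}2^{-l}\sum_i(1_{A_l})_i=O_p(1).
\]

The next lemma uses the dyadic argument of Rademacher and Menshov.

\begin{lemm}\label{l1}
Let $l\ge0$. Let $h_t$, $t\in J_l$, vanish off $A_l$, with supremum and total variation in $t$ at most $C$. Let $\varphi$ be nonrandom with $|\varphi|\le C$. Then
\[
E\sup_{t\in J_l}(\bT h_t)^2\le CK2^l\log^2n,\qquad
E\Big|\int_{J_l}(\bT h_t)\,\varphi\,d(\bar N-F)\Big|\le C(KK_0)^{1/2}2^l\log n .
\]
In the first bound $K$ may be replaced by $K_0$ if the $h_t$ are blinded.
\end{lemm}

\begin{proof}
By the Jordan decomposition we may assume that $h_t$ is nondecreasing in $t$ and $0\le h_t\le1_{A_l}$. Cut $J_l$ where $\nu h_t+F(t)$ crosses an integer. This gives $O(2^l)$ consecutive cells, each a point or an open interval on which this function varies by at most one.

Let $g_k$ and $g_k^+$ be the infimum and supremum of $h_t$ over cell $k$. On an open cell,
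\[
|\bT h_t-\bT g_k|\le e_k:=|\bT(g_k^+-g_k)|+1,\qquad Ee_k^2\le CK ,
\]
by monotonicity and (\ref{B}). On a point cell there is no error. Thus $E\max_ke_k^2\le CK2^l$. The $(\bar N+F)$-mass of an open cell has bounded second moment. So replacing $h_t$ by $g_k$ changes the integral by at most $CK^{1/2}2^l$ in mean.

Put $d_k=g_k-g_{k-1}\ge0$, with $g_0=0$, and $f_k=\int_{\text{cell }k}\varphi\,dN$, which is blinded. For a dyadic block $B$ of indices let $d_B$ and $f_B$ be the sums over $B$. There are $O(\log n)$ generations of blocks. Within one generation $\sum_Bd_B\le1_{A_l}$ and $\sum_B|f_B|\le C1_{A_l}$, so (\ref{B}) gives
\[
\sum_BE(\bT d_B)^2\le CK2^l,\qquad \sum_BE(\bT f_B)^2\le CK_02^l .
\]
Each $g_k$ is a sum of at most one $d_B$ from each generation, and the first bound follows by Cauchy--Schwarz. The remaining integral is $\sum_{k'\le k}(\bT d_{k'})(\bT f_k)$. This equals its diagonal plus the sum of $(\bT d_B)(\bT f_{B'})$ over pairs of a left block $B$ and its right sibling $B'$. Cauchy--Schwarz in each generation gives the second bound.
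\end{proof}

\subsection{Linearization and proof of Theorem \ref{t1}}

\begin{lemm}\label{l2}
Under the assumptions of Theorem \ref{t1},
\[
U-\sum_i\xi_iO_i=O_p\{(KK_0)^{1/2}\log^3n\},\qquad \sum_i(\hat O_i-O_i)^2=O_p(K\log^6n).
\]
\end{lemm}

\begin{proof}
The set $\{y<1\}$ has $F$-mass at most one, and $ES\le2s$. It therefore contributes $O_p(1)$ to each remainder below, and to the sum of the absolute residuals. It remains to treat the $O(\log n)$ intervals $J_l$ with $l\ge0$.

Let $\Xi_l^0$ be the supremum over $t\in J_l$ of $|\bT h_t|$ for the blinded families
\[
r(t),\qquad r(t)W(t),\qquad 2^l\int_{J_l\cap(0,t]}\frac{\mu\,dN}s,\qquad 2^l\int_{J_l\cap(0,t]}\frac{(1-\mu)\,dN}s .
\]
Define $\Xi_l\ge\Xi_l^0$ by also including $Ir(t)$ and $Ir(t)W(t)$. By Lemma \ref{l1},
\[
E\Xi_l^2\le CK2^l\log^2n,\qquad E(\Xi_l^0)^2\le CK_02^l\log^2n .
\]
By $H_0$, (C2) and (C3$^*$), $\nu\{(I-\mu)r\}=0$ and $\nu\{(I-\mu)rW\}=0$ at every $t$. Hence $G:=\sum_i(I_i-\mu)r_i=\bT(Ir)-\mu\bT r$, and $\hat\mu-\mu=G/S$. We also use the elementary bound
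\begin{equation}\label{ratio}
|H/S|\le(|H|+C|S-s|)/s\qquad\text{whenever }|H|\le CS .
\end{equation}
In particular $|\hat\mu-\mu|\le C\Xi_l2^{-l}$ on $J_l$.

\emph{Step 1: the score at $\beta_n$.} Since $\xi_i|I_i-\mu|=I_i-\mu$,
\[
\sum_i\xi_iO_i-U(\beta_n)=\int\frac Gs\,d(\bar N-F)+\int\frac GS\,\frac{s-S}s\,d\bar N .
\]
On $J_l$ the first integral has absolute mean at most $C(KK_0)^{1/2}\log n$, by Lemma \ref{l1}. The second is at most $CQ\,\Xi_l\Xi_l^02^{-l}$ in absolute value. Summing over $l$ gives $O_p\{(KK_0)^{1/2}\log^3n\}$.

\emph{Step 2: estimation of $\beta$.} Let $\hat w=\sum_iW_ir_i/S$. The gradient of the log partial likelihood at $\beta_n$ is
\[
\bT\int(W-\bar w)\,dN-\int(\hat w-\bar w)\,d\bar N .
\]
By (\ref{ratio}), $|\hat w-\bar w|\le C\Xi_l^02^{-l}$ on $J_l$. So the gradient is $O_p\{(K_0n)^{1/2}\log n\}$. The log partial likelihood is concave, and its third derivatives are at most $Cn$. Thus (C4) gives $\hat\beta-\beta_n=O_p\{(K_0/n)^{1/2}\log n\}$. Next,
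\[
\partial_\beta U(\beta_n)=-\int\frac{\bT\{(I-\mu)rW\}-\hat w\,G}{S}\,d\bar N=O_p\{(Kn)^{1/2}\log n\},
\]
again by (\ref{ratio}). The second derivatives of $U$ are at most $Cn$. Therefore $U-U(\beta_n)=O_p\{(KK_0)^{1/2}\log^2n\}$.

\emph{Step 3: the residuals.} For bounded $\beta$, comparison with the harmonic series gives $\int r_i\,d\bar N/S\le C\log n$. Hence $|\partial_\beta\hat O_i|\le C\log n$, and replacing $\hat\beta$ by $\beta_n$ costs $O_p(K_0\log^4n)$ in squared norm. Moreover, $\xi_i\{\hat O_i(\beta_n)-O_i\}$ equals
\[
-\int(\hat\mu-\mu)\Big(dN_i-\frac{r_i\,d\bar N}S\Big)
-\int(I_i-\mu)\frac{s-S}s\,\frac{r_i\,d\bar N}S
-\int(I_i-\mu)\,r_i\,\frac{d(\bar N-F)}s .
\]
On $J_l$ each integral is at most $C\Xi_l2^{-l}(\log n)(1_{A_l})_i$ in absolute value. For the last one, integrate by parts and use the bounded variation of $r_i$. By Cauchy--Schwarz over $l$, the sum of squares over $i$ is at most $CQ(\log n)^3\sum_l\Xi_l^22^{-l}=O_p(K\log^6n)$.
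\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In both cases the first remainder in Lemma \ref{l2} is $o_p(n^{1/2})$. Given $(\cL,\xi)$, the variables $\xi_i(O_i-m_i)$ are independent and centred. By (\ref{mom}), their fourth moments sum to $O_p(n)$. By (\ref{B}), applied to $h_{ij}=\var(O_{ij}\mid L_i)$, their average variance is $\Upsilon_n+O_p\{(K/n)^{1/2}\}$. Lyapunov's theorem completes the proof.
\end{proof}

\subsection{The designs and proof of Theorem \ref{t2}}

An \emph{interval} is a set of at least two consecutive patients of one stratum.

\begin{lemm}\label{l3}
Under (S) there are $\cL$-measurable weights $w_B\ge0$, indexed by intervals and depending only on the stratum sizes and ranks, such that
\[
\Gamma_{ik}=-\sum_{B\ni i,k}w_B\quad(i\ne k),\qquad \sum_{B\ni i}w_B\le\kappa-1 .
\]
Consequently $\|\Gamma\|\le\kappa\le2$.
\end{lemm}

\begin{proof}
The last claim follows from $\Gamma={\rm diag}(1+\sum_{B\ni i}w_B)-\sum_Bw_B1_B1_B'$. For simple randomization take $w_B=0$. For permuted blocks give weight $1/(2b-1)$ to each block.

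For the coin we use the random cuts of Li and Deng (2026), and recall the argument. Run the coin forever, and at each return to balance close a block with probability $2p-1$, independently. A given excursion of length $2k$ has probability $\{p(1-p)\}^k/\{2(1-p)\}$, and a return is left uncut with probability $2(1-p)$. So a block equals a given balanced word of length $2k$ with probability $\{p(1-p)\}^k(2p-1)/\{2(1-p)\}$, whatever its number of excursions. The coin is thus a permuted block design with i.i.d.\ block lengths. Averaging over the cuts gives the weights, with $\sum_{B\ni i}w_B\le E\{1/(M_i-1)\}$, where $M_i$ is the length of the block containing the $i$th patient of the stratum. Given its starting point, that block is a typical block conditioned to be long enough. Hence $E\{1/(M_i-1)\}\le E\{1/(M_1-1)\}=-\Gamma_{12}=\kappa-1$.

For the urn, number the patients of a stratum $1,\dots,N$ and suppose $\varrho>0$. The sequence $(k-1+\varrho)D_k$ is a martingale. Therefore $\Gamma_{ik}=-x_iy_k$ for $i<k$, where
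\[
x_i=i-1+\varrho-ED_{i-1}^2,\qquad y_k=\frac1{(k-1+\varrho)(k-2+\varrho)} .
\]
Since $ED_i^2\le ED_{i-1}^2+1$, the sequence $x_i$ is nondecreasing, with $x_1=x_2=\varrho$. Put $x_0=y_{N+1}=0$ and $w_{[i,k]}=(x_i-x_{i-1})(y_k-y_{k+1})$. The total weight at $i$ is $x_1y_2$ if $i=1$, and at most $x_iy_i$ if $i\ge2$. Each of these is at most $1/(1+\varrho)$. The case $\varrho=0$ follows by continuity and compactness.
\end{proof}

\begin{lemm}\label{l4}
Under (S) or (M), $\|\Gamma\|=O_p(\log n)$. If $a$ is an $\cL$-measurable vector with $\sum_ia_i^8=O_p(n)$, then $a'\Gamma a=O_p(n)$, and given $\cL$, $n^{-1/2}a'\xi\approx N(0,a'\Gamma a/n)$.
\end{lemm}

\begin{proof}
\emph{Designs other than the urn.} Let $\tilde\xi$ be an independent copy of $\xi$ given $\cL$. Partition the patients into segments. Use single patients for simple randomization and blocks for permuted blocks. For the coin, cut a stratum whenever both copies are balanced. For minimization, cut whenever all marginal imbalances of both copies are zero.

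We first show that, given the entry times and the past at a cut, the length of the next segment has a uniformly exponential tail. The drift argument follows Hu and Zhang (2020), and Zhai and Hu (2026) also use returns to balance.

For minimization, let $\phi(z)$ list the indicators of the factor levels of $z$, multiplied by the square roots of the weights. Let $x_k$ be the sum of $\xi_i\phi(Z_i)$ over the first $k$ entrants. A next entrant at level $z$ has a sign with mean $-(2p-1)\sgn\langle x_k,\phi(z)\rangle$. The coin in one stratum is the case of a single level.

Put $\zeta_k=(x_k,\tilde x_k)$. Since $\sum_z|\langle x,\phi(z)\rangle|$ is a norm on the span of the $\phi(z)$,
\[
E(|\zeta_{k+1}|^2-|\zeta_k|^2\mid\text{past})\le-c|\zeta_k|+C .
\]
So $|\zeta_k|$ has bounded increments and a drift below a negative constant outside a fixed ball. Its return times to the ball therefore have a uniformly bounded exponential moment.

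The ball contains finitely many reachable states. Each has the form $(\sum_zd_z\phi(z),\sum_z\tilde d_z\phi(z))$ with integers $d_z\equiv\tilde d_z\pmod2$, because the copies share their covariates. Fix one such representation for each state. A suitable sequence with $\max(|d_z|,|\tilde d_z|)$ patients at each level $z$ takes the state to zero, and has probability at least $c$. From zero itself, use two patients. Repeated attempts give the exponential tail.

It follows that the largest segment length $\ell$ satisfies $E\ell^3=O(\log^3n)$, and that $E\sum_B|B|^3=O(n)$, where $B$ runs over the segments.

Now condition on $\cL$. Given the partition, the segments are independent by the Markov property. The law of each is unchanged by exchanging the copies, or by reversing the signs of either copy. Let $v_B$ be the variance of $\sum_{i\in B}a_i\xi_i$ given the partition, and let $v=\sum_Bv_B$. Then $Ev=a'\Gamma a$ and
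\[
v\le\sum_B|B|\sum_{i\in B}a_i^2\le\min\Big\{\ell\sum_ia_i^2,\ \Big(\sum_B|B|^3\sum_ia_i^4\Big)^{1/2}\Big\}.
\]
This proves the bounds on $\|\Gamma\|$ and $a'\Gamma a$. Independence of the copies and the sign symmetries give
\[
(Ev)^2=E\{(a'\xi)^2(a'\tilde\xi)^2\}\ge E\sum_{B\ne B'}v_Bv_{B'}=Ev^2-E\sum_Bv_B^2 .
\]
Both $\sum_Bv_B^2$ and the sum of the fourth moments of the segment sums are at most $\ell^3\sum_ia_i^4=o_p(n^2)$, and the same holds for their conditional means. Thus $(v-a'\Gamma a)/n\to0$ in probability. Lyapunov's theorem, applied given the partition, proves the claim.

\emph{The urn.} Lemma \ref{l3} gives both bounds. For normality we use martingales, as do Smythe and Wei (1983). In one stratum put $c_k=1/(k+\varrho)$ for $k\ge1$, $\eta_1=\xi_1$ and $\eta_{k+1}=\xi_{k+1}+c_kD_k$. These are martingale differences bounded by two. Solving $D_{k+1}=(1-c_k)D_k+\eta_{k+1}$ gives $\sum_ka_k\xi_k=\sum_kb_k\eta_k$, where
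\[
b_k=a_k-\sum_{j>k}a_jc_{j-1}\prod_{i=k}^{j-2}(1-c_i),\qquad |b_k|\le2\|a\|_\infty .
\]
The random part of the predictable variation in stratum $z$ is $-\sum_kb_{k+1}^2c_k^2D_k^2$. Its absolute value is at most $4n_z\|a\|_\infty^2$. It has absolute mean at most $C\|a\|_\infty^2\log n$, because $ED_k^2\le k$. The strata are independent, so the total predictable variation has variance at most $Cn\|a\|_\infty^4\log n=o_p(n^2)$. Its mean is $a'\Gamma a$, and $\|a\|_\infty=O_p(n^{1/8})$. The martingale central limit theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By (\ref{mom}), $\sum_i|m_i|^8=O_p(n)$. Apply Lemma \ref{l4} to linear combinations of the columns of $m$. The normal law in Theorem \ref{t1} does not depend on $\xi$, so the two approximations combine by convolution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Here $m_i=f(Z_i,R_i)$ for a fixed square-integrable $f$, and we must show $m'\Gamma m=o_p(n)$. Since $\|\Gamma\|\le2$, it suffices by $L^2$ approximation to treat functions $f$ that are step functions of $R$. Then $m'\xi$ is a fixed linear combination of running imbalances at $\cL$-measurable times. These have bounded variances, trivially for blocks and by the drift bound above for the coin.
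\end{proof}

\subsection{Proof of Theorem \ref{t3}}

By Lemma \ref{l2}, (\ref{B}) and (\ref{mom}), both $n^{-1}\hat O'\hat O$ and $\Upsilon_n+m'm/n$ equal $\Sigma_n^0+o_p(1)$.

For $T_L$, the bounds in Lemma \ref{l2} give
\[
\int\hat\mu(1-\hat\mu)\,d\bar N=\int\mu(1-\mu)\,dF+o_p(n).
\]
Under the probability measure $\nu/n$, we have $\nu(IY)=\mu y$ and $\nu(I\,dN)=\mu\,dF$. So $N-\int Y\,d\Lambda$ is a martingale in each arm. When $F$ is continuous, this yields $\nu O^2=\int\mu(1-\mu)\,dF$. Hence $T_L$ and $T_S$ are asymptotically equivalent.

(a) Take any linear combination of the analyses, so that $m_i=f_n(L_i)$ is scalar. We show that $m'\Gamma m-m'm\le o_p(n)$. By (\ref{mom}) and $\|\Gamma\|\le2$, truncation allows us to assume $|f_n|\le M$. Since the patients are i.i.d., we may break ties in entry time by independent uniform marks without changing the law of the ordered sequence. Condition on all the $Z_i$. By Lemma \ref{l3},
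\[
m'\Gamma m-m'm=-\sum_Bw_BH_B,\qquad H_B=\sum_{i\ne k\in B}m_im_k .
\]
Regard $B$ as a set of ranks in its stratum, and condition on the marked entry times at all other ranks and in all other strata. The marked entry times in $B$ are then the order statistics of an i.i.d.\ sample, drawn between the two neighbouring values. Since $H_B$ is symmetric, its conditional mean $\bar H_B$ is $|B|(|B|-1)$ times a square. Thus $\bar H_B\ge0$.

The difference $H_B-\bar H_B$ depends only on $B$ and its two neighbours. So these differences are uncorrelated for intervals that neither overlap nor are adjacent. As $w_B\le1$, for each fixed $h$,
\[
\sum_{|B|\le h}w_BH_B\ge\sum_{|B|\le h}w_B(H_B-\bar H_B)=O_p(n^{1/2}).
\]
For long intervals use $H_B\ge-|B|M^2$, together with
\[
\sum_Bw_B|B|(|B|-1)=n-1'\Gamma1\le n .
\]
These give $\sum_{|B|>h}w_BH_B\ge-nM^2/h$. Letting $h\to\infty$ proves the claim.

The matrices $\Sigma_n$ are tight and of fixed dimension, so the eigenvalue statement follows. Along subsequences, Theorem \ref{t2} shows that $n^{-1/2}U$ converges to a mixture of centred normal laws whose covariances are at most $\lim\Sigma_n^0$. By Anderson's (1955) inequality, decreasing the covariance of a centred normal law cannot decrease the probability of a symmetric convex set. Applying this to the continuation rectangle proves (a).

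(b) The bound follows from Theorem \ref{t2} and $m'\Gamma m\le\kappa m'm$. To attain it, take $n/2$ strata of two patients, no $W$, $u=\infty$, and the same laws in both arms. Divide $(0,1)$ into $n/2$ intervals of equal probability under the density $2(1-t)$. Let $T_k$ and $T_k'$ be independent, with this density conditioned on the $k$th interval. In stratum $k$, the first patient fails at $T_k$ and is not censored. The second never fails and is censored at $1-T_k'$.

Then $y(t)=n(1-t)$ and $dF=n(1-t)\,dt$ on $(0,1)$, so $\Lambda(t)=t$. The two values of $O$ are $(1-T_k)/2$ and $-(1-T_k')/2$. Their means are opposite, and their variances have a bounded sum over $k$. Hence $m'\Gamma m=\kappa m'm$, $\Upsilon_n\to0$ and $\Sigma_n^0=1/8$. Both statistics converge to $N(0,\kappa)$. \qed

\subsection{Proof of Theorem \ref{t4}}

Put $e_i=O_i-m_i$, and let $v_i$ be its variance given $(\cL,\xi)$. By Lemma \ref{l2},
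\begin{equation}\label{res}
(\hat O-O)'\Gamma(\hat O-O)=O_p(K^2\log^6n)=o_p(n).
\end{equation}
Since $\Gamma$ is positive semidefinite with unit diagonal, $\sum_k\Gamma_{ik}^2\le\|\Gamma\|$.

(a) By (\ref{mom}), the largest conditional fourth moment of the $e_i$ is $O_p(n^\eta)$ for every $\eta>0$. Given $(\cL,\xi)$, the variable $m'\Gamma e$ is therefore centred with variance $O_p(n^{1+\eta}\|\Gamma\|^2)$. Likewise $e'\Gamma e$ has mean $\sum_iv_i=n\Upsilon_n+o_p(n)$ and variance $O_p(n^{1+\eta}\|\Gamma\|)$. Thus $O'\Gamma O=n\Sigma_n+o_p(n)$. Now use (\ref{res}), $\Sigma_n=O_p(1)$ and Theorem \ref{t2}.

(b) By (\ref{res}), we may replace $\hat O'\xi^*$ by $m'\xi^*+e'\xi^*$. We use the two-copy argument of Hoeffding (1952). Let $\xi^{**}$ be a second independent run. Given $\cL$ and the three assignment vectors, $n^{-1/2}(e'\xi^*,e'\xi^{**})$ is asymptotically normal, with variances $\Upsilon_n+o_p(1)$ and covariance $n^{-1}\sum_i\xi_i^*\xi_i^{**}v_i$. Given $(\cL,\xi)$, this covariance has second moment
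\[
n^{-2}\sum_{i,k}\Gamma_{ik}^2v_iv_k\le n^{-2}\|\Gamma\|\sum_iv_i^2=o_p(1).
\]
Let $\Psi_n$ be the distribution function of the convolution of $N(0,\Upsilon_n)$ with the law of $n^{-1/2}m'\xi$ given $\cL$. The $\Psi_n$ are uniformly Lipschitz. At any $\cL$-measurable point $x$, the distribution function of $n^{-1/2}O'\xi^*$ given the data has, given $\cL$, mean $\Psi_n(x)+o_p(1)$ and second moment $\Psi_n(x)^2+o_p(1)$. Taking $x$ in a finite grid of quantiles of $\Psi_n$ shows that it is uniformly within $o_p(1)$ of $\Psi_n$. By Theorem \ref{t1}, so is the distribution function of $n^{-1/2}U$ given $\cL$. The claim follows. \qed

\subsection{Proof of Proposition \ref{p1}}

(a) For $\gamma=1$, take one stratum and i.i.d.\ exponential failure times without censoring. Assign all patients to the same arm by one fair toss. Then $U=0$ and $m=0$, but $\Upsilon_n=1/4$.

For $\gamma=1/2$, take two equally likely strata. In the first, a patient fails at time 1 with probability $1/3$. In the second, a patient fails at time 2 with probability $5/8$. There are no other failures. In arm 0, patients are censored at time $3/2$ with probability $1/2$, independently. Then $\mu(1)=1/2$ and $\mu(2)=2/3$, and $\Lambda$ has jumps $1/6$ and $3/8$. Direct calculation gives $m_i=0$ in both strata.

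Use fair coins in the first stratum. In the second, draw one fair sign $\varsigma$, and then draw the $\xi_i$ independently with mean $\varsigma n^{-1/4}$. Thus $\|\Gamma\|\le1+n^{1/2}$. With $H(t)=\Delta\bar N(t)-S(t)\Delta\Lambda(t)$,
\[
\sum_i\xi_iO_i-U=\sum_{t=1,2}G(t)H(t)/S(t).
\]
Given $\varsigma$, the quantities $G$, $H$ and $S$ are i.i.d.\ sums. We have $G(1)=O_p(n^{3/4})$, $H(1)=O_p(n^{1/2})$ and $S(1)=n$. Also
\[
G(2)=\frac{\varsigma n^{3/4}}6+O_p(n^{1/2}),\qquad H(2)=\frac{\varsigma n^{3/4}}{32}+O_p(n^{1/2}),\qquad S(2)=\frac{5n}8+o_p(n).
\]
The difference is therefore $n^{1/2}/120+o_p(n^{1/2})$. So $n^{-1/2}U$ has a normal limit with mean $-1/120$, although $m'\xi=0$.

(b) Let $G_j(t)=P(C_j\ge t\mid V)$, $\mu_0=EG_1/E(G_0+G_1)$ and $\psi=(1-\mu_0)G_1-\mu_0G_0$, with $\psi=0$ where the denominator vanishes. If $\psi(t)=0$ almost surely for almost every $t$, left continuity gives (C3$^*$). Since $E\psi(t)=0$, there is therefore a finite $\tau$ with $\int_0^\tau E\psi^+\,dt>0$.

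In both arms take the hazard $\varepsilon1\{\psi(t)>0,\ t\le\tau\}$. Let $S_\varepsilon(t)$ be the corresponding survival function given $V$, and let $\mu_\varepsilon=E(G_1S_\varepsilon)/E\{(G_0+G_1)S_\varepsilon\}$. By the law of large numbers,
\[
\frac Un\to\frac\varepsilon2\int_0^\tau E\big[\{(1-\mu_\varepsilon)G_1-\mu_\varepsilon G_0\}S_\varepsilon1(\psi>0)\big]\,dt .
\]
As $\varepsilon\to0$, the integral tends to $\int_0^\tau E\psi^+\,dt$. So the limit is positive for small $\varepsilon$, while the denominator of $T_L$ is at most $n^{1/2}$. \qed

\subsection{Proof of Proposition \ref{p2}}

Take $\gamma<1/3$. It suffices to show, uniformly in the window $|u'-u|\le Mn^{-1/2}$, that $U$ changes by $o_p(n^{1/2})$ and that $\hat O$ changes by $O_p(n^{1/2}\log n)$ in squared norm.

Let $\bar Y(u,t)$ be the size of the risk set at analysis time $u$. For $u'<u''$, let $\Omega$ be the number of failures observed between these calendar times, plus
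\[
\int\{1-\bar Y(u',t)/\bar Y(u'',t)\}\,\bar N(u'',dt).
\]
Condition on $\xi$ and on all covariates and censoring times. In time from entry, $\Omega$ is a sum of jumps with predictable sizes at most two. Its compensator is at most $Cn(u''-u')$, since the hazards are bounded and no follow-up is extended by more than $u''-u'$. Hence
\[
\Omega\le Cn(u''-u')+O_p[\{n(u''-u')\}^{1/2}].
\]
For bounded $\beta$, consider $U(\beta)$, its gradient, the gradient and Hessian of the log partial likelihood, and the vector $(\xi_i\hat O_i(\beta))_i$ in the $\ell_1$ norm. Each is a sum over failures of a bounded, $\ell_1$-Lipschitz function of the probability vector $(r_i/S)_i$. So each varies by at most $C\Omega$ as the analysis time ranges over $[u',u'']$.

Over the whole window $\Omega=O_p(n^{1/2})$. The bounds in Step 2 of Lemma \ref{l2} therefore hold uniformly there, and we may replace $\hat\beta$ by $\beta_n$. The claim for $\hat O$ follows from its $\ell_1$ variation and $|\hat O_i|\le C\log n$.

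For $U(\beta_n)$, divide the window into finitely many cells of length $\eta n^{-1/2}$. On each cell it varies by at most $C\eta n^{1/2}+o_p(n^{1/2})$. As $\eta$ is arbitrary, it suffices to treat a nonrandom $u'$ in the window.

Step 1 of Lemma \ref{l2} uses only the boundedness of $\beta_n$, so it applies at both times. The change in $U(\beta_n)$ is thus $\bT h+o_p(n^{1/2})$, where $h=\xi\{O(u')-O(u)\}$ and $\nu h=0$. Mark quantities at $u'$ by a prime, and suppose by symmetry that $u'>u$. Since $d\Lambda'\le C\,dt$,
\[
\nu|h|\le2\int d(F'-F)+2\int(s'-s)\,d\Lambda'\le Cn(u'-u)=O(n^{1/2}).
\]
By (\ref{mom}) and H\"older's inequality, $\nu h^2\le(\nu|h|)^{2/3}(\nu h^4)^{1/3}=O(n^{2/3})$. Then (\ref{B}) gives $\bT h=o_p(n^{1/2})$.

Finally, by Lemma \ref{l4} and the decomposition preceding (\ref{B}), the number of failures by any nonrandom time is within $O_p(n^{1/2})$ of its mean. Under the slope condition, the time of the $d$th failure is therefore $u+O_p(n^{-1/2})$. \qed

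\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, T. W. (1955) The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.}, 6, 170--176.
\item DiRienzo, A. G. and Lagakos, S. W. (2001) Effects of model misspecification on tests of no randomized treatment effect arising from Cox's proportional hazards model. \emph{J. R. Statist. Soc.} B, 63, 745--757.
\item Efron, B. (1971) Forcing a sequential experiment to be balanced. \emph{Biometrika}, 58, 403--417.
\item Hoeffding, W. (1952) The large-sample power of tests based on permutations of observations. \emph{Ann. Math. Statist.}, 23, 169--192.
\item Hu, F. and Zhang, L.-X. (2020) On the theory of covariate-adaptive designs. arXiv:2004.02994.
\item Johnson, V. P., Gekhtman, M. and Kuznetsova, O. M. (2024) Validity of tests for time-to-event endpoints in studies with the Pocock and Simon covariate-adaptive randomization. arXiv:2202.03892.
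\item Kong, F. H. and Slud, E. (1997) Robust covariate-adjusted logrank tests. \emph{Biometrika}, 84, 847--862.
\item Li, C. and Deng, M.-Y. (2026) Sharp variance bounds for windows and capped weights in Efron's biased coin design. arXiv:2612.43321.
\item Lin, D. Y. and Wei, L. J. (1989) The robust inference for the Cox proportional hazards model. \emph{J. Amer. Statist. Assoc.}, 84, 1074--1078.
\item Markaryan, T. and Rosenberger, W. F. (2010) Exact properties of Efron's biased coin randomization procedure. \emph{Ann. Statist.}, 38, 1546--1567.
\item Matts, J. P. and Lachin, J. M. (1988) Properties of permuted-block randomization in clinical trials. \emph{Control. Clin. Trials}, 9, 327--344.
\item Pocock, S. J. and Simon, R. (1975) Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \emph{Biometrics}, 31, 103--115.
\item Smythe, R. T. and Wei, L. J. (1983) Significance tests with restricted randomization design. \emph{Biometrika}, 70, 496--500.
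\item Tao, Y. and Zhang, L.-X. (2026) An improved minimization method: eliminating shift and variance inflation while maintaining marginal balance. arXiv:2611.08378.
\item Tsiatis, A. A. (1982) Repeated significance testing for a general class of statistics used in censored survival analysis. \emph{J. Amer. Statist. Assoc.}, 77, 855--861.
\item Wei, L. J. (1978) The adaptive biased coin design for sequential experiments. \emph{Ann. Statist.}, 6, 92--100.
\item Ye, T. and Shao, J. (2020) Robust tests for treatment effect in survival analysis under covariate-adaptive randomization. \emph{J. R. Statist. Soc.} B, 82, 1301--1323. arXiv:1811.07232.
\item Ye, T., Shao, J. and Yi, Y. (2024) Covariate-adjusted log-rank test: guaranteed efficiency gain and universal applicability. \emph{Biometrika}, 111, 691--705.
\item Zhai, G. and Hu, F. (2026) Strong simultaneous inference for restricted mean survival time processes in multi-arm trials under covariate-adaptive randomization. arXiv:2610.27466.
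\item Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2024) Consistent covariance estimation for stratum imbalances under minimization method for covariate-adaptive randomization. arXiv:2209.13117.
\end{list}

\end{document}
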